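# The $N^{3/2}$ Law for the ABJM Matrix Model on the Squashed Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of ABJM theory on the squashed three-sphere is a $2N$-dimensional oscillatory integral built from hyperbolic gamma functions. We prove that it is positive, and that its logarithm equals
$$-\tfrac{\pi}{3}(b+b^{-1})^2(2k\Delta_1\Delta_2\Delta_3\Delta_4)^{1/2}N^{3/2}+O(N\log N)$$
for every level $k>0$, every squashing parameter $b>0$ and all positive R-charges with sum 2. This is the value predicted by holography and by formal saddle point calculations. The proof needs no free-fermion form of the integral. It also covers a class of flavored models, including the one dual to $AdS_4\times Q^{1,1,1}$.

*2020 Mathematics Subject Classification:* 33E30; 46E22; 60B20; 81T60

**Contents.** 1 Introduction. 2 The partition function as a norm. 3 The limit profile. 4 The upper bound. 5 The lower bound. 6 Special cases. A The hyperbolic gamma function.

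## 1 Introduction

The ABJM theory [1] is the $U(N)_k\times U(N)_{-k}$ Chern–Simons-matter theory that describes $N$ coincident M2-branes. Localization [2, 3] reduces its partition function on the squashed three-sphere to a finite-dimensional integral, and holography predicts that the logarithm of this integral is asymptotic to an explicit multiple of $N^{3/2}$. The prediction has been in constant use for fifteen years. The integral is oscillatory, however, and we know of no proof outside the special parameter families for which it reduces to a free Fermi gas. In this paper we give a proof for all parameters.

To define the integral, we fix $b>0$ and R-charges $\Delta_1,\dots,\Delta_4>0$ with sum 2, and put
$$Q=b+b^{-1},\qquad \delta_j=Q\Delta_j/2,\qquad g_\delta(z)=G(z-iQ/2+i\delta).\tag{1.1}$$
Here $G$ is the hyperbolic gamma function, cf. Appendix A. (In the notation of the physics literature, $g_\delta(z)=s_b(iQ/2-i\delta-z)$.) We introduce
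$$K(z)=g_{\delta_1}(z)g_{\delta_2}(z)g_{\delta_3}(-z)g_{\delta_4}(-z),\qquad w(x)=\prod_{i<j}4\sinh\pi b(x_i-x_j)\,\sinh\pi b^{-1}(x_i-x_j).\tag{1.2}$$
Without loss of generality, $\delta_1\le\delta_2$ and $\delta_3\le\delta_4$. For a function $\varphi$ of one variable we set
$$Z_N=\lim_{\epsilon\downarrow0}\frac1{N!^2}\int_{\mathbb R^{2N}}w(x)w(y)\prod_{j=1}^N\varphi(x_j)\overline{\varphi(y_j)}e^{-\epsilon(x_j^2+y_j^2)}\prod_{i,j=1}^NK(x_i-y_j)\,dx\,dy.\tag{1.3}$$
The ABJM partition function corresponds to $\varphi(z)=\exp(-i\pi kz^2)$. In that case the integral is not absolutely convergent for $\epsilon=0$. Our main result reads as follows.

**Theorem 1.1.** *Let $\varphi(z)=\exp(-i\pi kz^2)$ with $k>0$. Then the limit (1.3) exists and is positive for every $N$, and*
$$\log Z_N=-\frac\pi3\,(b+b^{-1})^2\sqrt{2k\Delta_1\Delta_2\Delta_3\Delta_4}\;N^{3/2}+O(N\log N),\qquad N\to\infty.\tag{1.4}$$

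We obtain this from a more general statement, which allows for fundamental matter. We assume that $\varphi$ is holomorphic and zero-free on a strip $|\operatorname{Im}z|\le d$ with $d>\max(\delta_1,\delta_3)/2$. We also assume that on this strip
$$\log\varphi(z)=-i\pi k_\pm z^2\mp\pi v_\pm z+c_\pm+O(e^{-c|\operatorname{Re}z|}),\qquad \operatorname{Re}z\to\pm\infty,\tag{1.5}$$
with $k_\pm,v_\pm\in\mathbb R$, $c_\pm\in\mathbb C$ and $c>0$. For $\pm s\ge0$ we put $p(s)=k_\pm s$ and $v(s)=v_\pm|s|$, and we impose the convergence condition
$$\lambda(s):=v(s)+\max\big(\delta_1p(s),-\delta_3p(s)\big)>0,\qquad s\ne0.\tag{1.6}$$
The answer involves the quantities
$$D=\delta_1\delta_2-\delta_3\delta_4,\qquad \Pi=(\delta_1+\delta_3)(\delta_1+\delta_4)(\delta_2+\delta_3)(\delta_2+\delta_4),$$
$$\mathcal A(p,v)=\begin{cases}\dfrac{Qv+(Q(\delta_1+\delta_2)-D)p}{2\Pi\,(v+\delta_1p)(v+\delta_2p)},&p\ge0,\\[3mm]\dfrac{Qv-(Q(\delta_3+\delta_4)+D)p}{2\Pi\,(v-\delta_3p)(v-\delta_4p)},&p\le0.\end{cases}\tag{1.7}$$

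**Theorem 1.2.** *Under these assumptions the limit (1.3) exists and is positive for every $N$, and*
$$\log Z_N=-\frac{4\pi}{3\sqrt{\mathcal A}}\,N^{3/2}+O(N\log N),\qquad \mathcal A:=\mathcal A(k_+,v_+)+\mathcal A(-k_-,v_-).\tag{1.8}$$

The leading terms in these formulas are known conjecturally. For $b=1$ and $\Delta_j=1/2$, the $N^{3/2}$ behavior was extracted from the planar limit by Drukker, Mariño and Putrov [4]. Herzog, Klebanov, Pufu and Tesileanu [5] found it at fixed $k$, from an ansatz for a complex saddle point. This ansatz was extended to general R-charges and to flavored models by Jafferis, Klebanov, Pufu and Safdi [6], see also [7, 8]. The dependence on $b$ was obtained in the same way by Imamura and Yokoyama [9] and by Martelli, Passias and Sparks [10]. These arguments assume both the form of the saddle point and its dominance.

Exact methods start from the Fermi gas of Mariño and Putrov [11]. This is available for $b=1$ with two mass parameters [12], on hyperplanes such as $\delta_1+\delta_3=b$ [13], and for $k=1$ at special values of $b$ [14]; see [15] for a recent account. The problem then concerns the eigenvalues of a one-particle operator, and Weyl laws for operators of this kind were proved in [16]. These families have positive codimension. For the undeformed theory, $\Delta_j=1/2$, they reach only $b=1$ and the points $k=1$, $b^2=3^{\pm1}$.

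A much finer conjecture states that $Z_N$ is an Airy function of $N$ up to exponentially small corrections [17, 18], and a derivation on the gravity side was recently proposed in [19]. Theorem 1.1 establishes the leading exponent of that conjecture. It does not reach the predicted term of order $N^{1/2}$, and the full conjecture remains open.

We now outline the proof. In Section 2 we observe that $\log K$ has a positive Fourier transform. This turns $Z_N$ into the squared norm of a vector in a Fock space. We also show that the $N$-particle kernel contains a Cauchy determinant as a positive definite factor, so that certain bounded analytic functions act as contractions. Section 3 describes the candidate saddle point, which is the one found in [6].

Section 4 contains the upper bound. We move to the saddle point contour and take absolute values. The resulting pair potential is, up to a small error, a sum of two smoothed Green functions of strips, so that it can be estimated by electrostatic arguments.

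The lower bound in Section 5 must rule out cancellations. Here there are two obstacles: the saddle point is complex, and in its tails it is pinned at poles of $K$. We pair the Fock vector with a test vector that makes the integrand positive on the real line. The contractions of Section 2 account for the tails, and a contour shift in one auxiliary variable recovers the contribution of the complex displacement. In Section 6 we deduce Theorem 1.1 and treat some flavored models.

Throughout, $C$ and $c$ denote positive constants that do not depend on $N$. We write $[x]_+=\max(x,0)$ and $\hat f(t)=\int f(s)e^{-2its}ds$, so that $\int|\hat f|^2=\pi\int|f|^2$.

## 2 The partition function as a norm

### 2.1 The kernel $K$

Put $l_1=\delta_1+\delta_3$, $l_2=\delta_2+\delta_4$ and $\omega(t)=\sinh(bt)\sinh(t/b)$. Inserting (A.1) in (1.2), we get for $-\delta_1<\operatorname{Im}z<\delta_3$
$$\kappa(z):=\log K(z)=\int_0^\infty\Big(\beta(t)e^{2itz}+\beta(-t)e^{-2itz}-\frac Q{t^2}\Big)dt,\tag{2.1}$$
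$$\beta(t)=\frac{\sinh(l_2t)e^{(\delta_3-\delta_1)t}+\sinh(l_1t)e^{(\delta_4-\delta_2)t}}{2t\,\omega(t)}=\frac{Q-2Dt+O(t^2)}{2t^2}.\tag{2.2}$$
In particular, $\kappa(-\bar z)=\overline{\kappa(z)}$. Also, (A.2) yields
$$K(z)=e^{\mp\pi(Qz+iD)}\big(1+O(e^{-c|\operatorname{Re}z|})\big),\qquad\operatorname{Re}z\to\pm\infty.\tag{2.3}$$

The function $\beta$ is positive, and we need a quantitative form of this. Multiplying out, one finds
$$t\beta(t)e^{2\delta_1t}(1-e^{-2bt})(1-e^{-2t/b})=1-e^{-2Qt}+e^{2(\delta_1-\delta_2)t}(1-e^{-2(\delta_1+\delta_3)t})(1-e^{-2(\delta_1+\delta_4)t}).$$
Interchanging $(\delta_1,\delta_2)$ and $(\delta_3,\delta_4)$ turns $\beta(t)$ into $\beta(-t)$. Since $b,1/b<Q$, we obtain
$$\beta(t)\ge\frac{e^{-2\delta_1t}}{t(1-e^{-2Qt})},\qquad\beta(-t)\ge\frac{e^{-2\delta_3t}}{t(1-e^{-2Qt})},\qquad t>0.\tag{2.4}$$

### 2.2 A Fock space representation

Introduce the strip $\Sigma=\{-\delta_1/2<\operatorname{Im}z<\delta_3/2\}$ and the kernel
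$$\mathcal K(x,y)=\prod_{i,j}K(x_i-\bar y_j),\qquad x,y\in\Sigma^N.$$
Let $\sigma\ge0$ be any function on $\mathbb R$ with Gaussian decay and integral $N$, and put
$$V(z)=\int\kappa(z-s)\sigma(s)\,ds,\qquad E=\int V\sigma\in\mathbb R.\tag{2.5}$$
For $x\in\Sigma^N$ the function $e_x(t)=\sum_je^{2itx_j}-\int e^{2its}\sigma(s)ds$ vanishes at $t=0$ and belongs to $H=L^2(\mathbb R,\beta\,dt)$. By (2.1),
$$\langle e_x,e_y\rangle=\sum_{i,j}\kappa(x_i-\bar y_j)-\sum_iV(x_i)-\sum_j\overline{V(y_j)}+E.$$
The exponential vectors in the symmetric Fock space over $H$ satisfy $\langle\operatorname{Exp}e,\operatorname{Exp}e'\rangle=e^{\langle e,e'\rangle}$. Hence
$$\mathcal K(x,y)=\langle\Psi(x),\Psi(y)\rangle,\qquad\Psi(x)=\exp\Big(\sum_jV(x_j)-E/2\Big)\operatorname{Exp}e_x.\tag{2.6}$$
For a complex measure $\mu$ on $\Sigma^N$ with $\int\mathcal K(x,x)^{1/2}d|\mu|<\infty$, it follows that
$$\mathcal Q(\mu):=\iint\mathcal K(x,y)\,d\mu(x)\,d\bar\mu(y)=\Big\|\int\Psi\,d\mu\Big\|^2.\tag{2.7}$$

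Next, we put $L(z)=\log|4\sinh\pi bz\,\sinh\pi z/b|$ and
$$u(z,z')=-L(z-z')-\operatorname{Re}\kappa(z-\bar z').$$
Then we have
$$|w(x)|^2\mathcal K(x,x)=\exp\Big(-\sum_{i\ne j}u(x_i,x_j)+\sum_j\kappa(x_j-\bar x_j)\Big).\tag{2.8}$$
By (2.3), this is bounded when the $x_j$ stay in a closed substrip of $\Sigma$.

We call a contour $\Gamma$ admissible if it is a Lipschitz graph over $\mathbb R$ in such a substrip and $\varphi$ decays exponentially along it. (Such contours exist by (1.6); one is specified in Section 4.) On $\Gamma^N$ we consider the measure
$$d\mu_\Gamma=\frac1{N!}\,w(x)\prod_j\varphi(x_j)\,dx_j.$$
For $\epsilon>0$ we may move the $x_j$ in (1.3) to $\Gamma$ and the $y_j$ to $\bar\Gamma$, since no poles are met. The boundedness of (2.8) then allows us to let $\epsilon\downarrow0$ by dominated convergence. Thus the limit (1.3) exists, and
$$Z_N=\mathcal Q(\mu_\Gamma)\ge0.\tag{2.9}$$

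We draw one more consequence from (2.6). Let $Y$ be a real function on $\mathbb R$ with $Y'$ integrable and
$$\|Y\|^2:=\frac1{\pi^2}\int_{\mathbb R}\frac{|\widehat{Y'}(t)|^2}{4t^2\beta(t)}\,dt<\infty.\tag{2.10}$$
Define $h\in H$ by $\bar h=\widehat{Y'}/(2\pi it\beta)$, so that $h$ has norm $\|Y\|$. By Fourier inversion, $Y$ extends holomorphically to $\Sigma$ and $\langle e_x,h\rangle=\sum_jY(x_j)-\int Y\sigma$. Pairing $\int\Psi d\mu$ with $\operatorname{Exp}(\bar\zeta h)$, we get for all $\zeta\in\mathbb C$
$$\Big|\int\prod_je^{V(x_j)+\zeta Y(x_j)}d\mu\Big|\le\mathcal Q(\mu)^{1/2}\exp\Big(\frac E2+\operatorname{Re}\zeta\int Y\sigma+\frac{|\zeta|^2}2\|Y\|^2\Big).\tag{2.11}$$

### 2.3 Contractive multipliers

The strip $\Sigma$ is contained in each of the wider strips
$$\Sigma_+=\{0<\operatorname{Im}z+\delta_1/2<Q/2\},\qquad\Sigma_-=\{-Q/2<\operatorname{Im}z-\delta_3/2<0\}.$$

**Proposition 2.1.** *Let $a$ be holomorphic with $|a|\le1$ on $\Sigma_+$ or on $\Sigma_-$, and put $\mathbf a(x)=\prod_ja(x_j)$. Then $\mathcal Q(\mathbf a\mu)\le\mathcal Q(\mu)$.*

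*Proof.* By symmetry we need only consider $\Sigma_+$. Let
$$S(z,z')=\frac{i}{2\sinh(\pi(z-\bar z'+i\delta_1)/Q)}.$$
By (A.3), $\log S$ is a function of $z-\bar z'$ of the form (2.1), with $Q/t^2$ replaced by $1/(Qt^2)$ and $\beta$ replaced by
$$\beta_1(t)=\frac{e^{-2\delta_1t}}{t(1-e^{-2Qt})}.$$
From (2.4) and $\delta_3<Q-\delta_1$ we see that $\beta\ge\beta_1$ on $\mathbb R\setminus\{0\}$. The argument leading to (2.6) therefore applies to $\beta-\beta_1$. It gives
$$\mathcal K(x,y)=\mathcal K'(x,y)\prod_{i,j}S(x_i,y_j),$$
with $\mathcal K'$ positive definite.

The variable $\xi=\exp(2\pi(z+i\delta_1/2)/Q)$ maps $\Sigma_+$ onto the upper half plane, and
$$S(z,z')=\frac{i\,\xi^{1/2}\,\overline{\xi'^{1/2}}}{\xi-\bar\xi'}.$$
By Pick's theorem (see e.g. [20]), both $S$ and $S-S_a$ are positive definite, where $S_a(z,z')=a(z)S(z,z')\overline{a(z')}$. The same then holds for $S^{\otimes N}-S_a^{\otimes N}$. Antisymmetrizing, we find that
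$$\big(1-\mathbf a(x)\overline{\mathbf a(y)}\big)\det\big(S(x_i,y_j)\big)$$
is positive definite.

On tuples with distinct entries, Cauchy's identity gives $\prod_{i,j}S(x_i,y_j)=f(x)\overline{f(y)}\det(S(x_i,y_j))$ for a certain function $f$. By the Schur product theorem and continuity, $(1-\mathbf a(x)\overline{\mathbf a(y)})\mathcal K(x,y)$ is positive definite. Integrating against $d\mu(x)\,d\bar\mu(y)$ completes the proof. $\square$

## 3 The limit profile

Let $e_3$ be the third elementary symmetric function of the $\delta_j$, and put
$$P(y)=l_2(\delta_1+y)(\delta_3-y)+l_1(\delta_2+y)(\delta_4-y)=e_3-2Dy-Qy^2.\tag{3.1}$$
Using $Q=\sum\delta_j$, one checks the identities
$$\Pi=Qe_3+D^2,\qquad Q\delta_j-D=(\delta_j+\delta_3)(\delta_j+\delta_4)\quad(j=1,2),$$
$$e_3+D\delta_2=\delta_1(Q\delta_2-D),\qquad P(-\delta_1)=(\delta_2-\delta_1)(Q\delta_1-D).\tag{3.2}$$
They have mirror images under the interchange of $(\delta_1,\delta_2)$ and $(\delta_3,\delta_4)$, combined with sign changes of $D$, $p$ and $y$. In particular, $-D/Q\in(-\delta_1,\delta_3)$.

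For $M>0$ we set $n(s)=M-v(s)$. By (1.6), the set
$$\mathcal I=\{s:\ n>\max(\delta_2p,-\delta_4p)\}$$
is a bounded interval containing 0. On $\mathcal I$ we define
$$\rho=\frac{Qn-Dp}{\Pi},\qquad\eta=-\frac{Dn+e_3p}{Qn-Dp}.\tag{3.3}$$
By (3.2), $\rho$ is positive on $\mathcal I$. On each half of $\mathcal I$ the function $\eta$ is monotone. It starts from $-D/Q$ at $s=0$, and it ends at $-\delta_1$ if $p>0$ and at $\delta_3$ if $p<0$. If $p$ vanishes on that half, then $\eta$ is constant.

Outside $\mathcal I$ we extend $\eta$ continuously by constants, and we put $\rho=[M-\lambda]_+/P(\eta)$, which is read as 0 where the numerator vanishes. Thus $\rho$ is piecewise linear with compact support. It can only jump at an end point of $\mathcal I$ where $\eta=-\delta_1=-\delta_2$ or $\eta=\delta_3=\delta_4$. Also, $\eta$ and $\rho/M$ are fixed functions of $s/M$, so $\eta$ has Lipschitz constant $O(1/M)$.

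We need three further properties. First, on $\mathcal I$ we have $(D+Q\eta)\rho=-p$, while $QP(\eta)=\Pi-(D+Q\eta)^2$. This gives $P(\eta)\rho=n+p\eta$ on $\mathcal I$. Outside $\mathcal I$ we have $n+p\eta=M-\lambda$. Hence, for all $s$,
$$P(\eta)\rho=n+p\eta+[\lambda-M]_+,\qquad\rho\,[\lambda-M]_+=0.\tag{3.4}$$

Second, the function
$$r=p+(D+Q\eta)\rho\tag{3.5}$$
vanishes on $\mathcal I$ and equals $p$ outside the support of $\rho$. In the remaining region, it follows from (3.2) that $r=(\delta_2p-n)/(\delta_2-\delta_1)\ge0$ if $p>0$, and likewise $r\le0$ if $p<0$. Therefore
$$\eta r=-\delta_1[r]_+-\delta_3[-r]_+.\tag{3.6}$$

Third, we compute two integrals. Take $M=1$ and consider a half line on which $p$ and $v$ have slopes $p_0\ge0$ and $v_0$ with respect to $|s|$. Put $s_j=1/(v_0+\delta_jp_0)$ for $j=1,2$. On this half line, $\rho$ goes linearly from $Q/\Pi$ to $(Q\delta_2-D)p_0s_2/\Pi$ as $|s|$ goes from 0 to $s_2$. It then decreases linearly to 0 at $|s|=s_1$. Its integral is readily found to be $\mathcal A(p_0,v_0)$, and the case $p_0\le0$ is the mirror image. So $\int\rho=\mathcal AM^2$ for general $M$.

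Moreover, $P(\eta)\rho^2$ is continuous in $M$. It equals $(\Pi\rho^2-p^2)/Q$ on $\mathcal I$ and $[M-\lambda]_+^2/P(\eta)$ elsewhere, so its $M$-derivative is $2\rho$. Choosing from now on
$$M=(N/\mathcal A)^{1/2},$$
we obtain $\int\rho=N$ and $\int P(\eta)\rho^2=2MN/3$. The leading term in (1.8) is therefore
$$\mathcal S:=\pi\int P(\eta)\rho^2-2\pi MN=-\frac{4\pi}3MN.\tag{3.7}$$

We say that a function $f$ has *size $M$* if it is supported in $[-CM,CM]$ and has total variation at most $CM$. Examples are $\rho$ and $\eta\rho$. For such a function we have
$$|\hat f(t)|\le CM^2/(1+M|t|).\tag{3.8}$$
Consequently, if $F$ is bounded and $F(t)=F(0)+O(|t|)$, then
$$\int F|\hat f|^2\,dt=\pi F(0)\int|f|^2\,ds+O(N\log N).\tag{3.9}$$

## 4 The upper bound

In this section $N$ is large, and we write points as $z=s+iy/2$. We use the contour
$$\Gamma=\{s+i\eta_\Gamma(s)/2\},$$
where $\eta_\Gamma$ is obtained by truncating $\eta$ to the interval $[-\delta_1+A/M,\ \delta_3-A/M]$. The constant $A\ge1$ is chosen below. By (1.5),
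$$\log|\varphi(s+iy/2)|=\pi(p(s)y-v(s))+O(1),\tag{4.1}$$
so $\Gamma$ is admissible by (1.6).

### 4.1 The pair potential and two Green functions

Let $J_1=(-\delta_1,\delta_3)$ and $J_2=(-\delta_2,\delta_4)$, and let $\Sigma_j$ be the strip $y\in J_j$. Thus $\Sigma=\Sigma_1\subset\Sigma_2$. Let $\gamma_j(t;y,y')$ be the Dirichlet Green function of $t^2-\partial_y^2$ on $J_j$. With $h=|y-y'|$ we have
$$\gamma_1=\frac{\cosh((l_1-h)t)-\cosh((y+y'+\delta_1-\delta_3)t)}{2t\sinh l_1t},$$
and similarly for $\gamma_2$. We introduce
$$m(t)=\frac{\sinh(l_1t)\sinh(l_2t)}{\omega(t)},\qquad\mathcal G_j(z,z')=\int_{\mathbb R}m(t)\gamma_j(t;y,y')e^{2it(s-s')}dt.\tag{4.2}$$
The function $m$ is even and positive on $\mathbb R$. On a strip around $\mathbb R$ it is holomorphic, and $m-1$ decays exponentially there. From (3.1) we read off
$$m(0)(\gamma_1+\gamma_2)(0;y,y)=P(y).\tag{4.3}$$

If $m$ is replaced by 1, then $\mathcal G_j$ becomes the Green function $\mathcal G_j^0$ of $\Sigma_j$, with singularity $-\log|z-z'|$. The difference $\mathcal G_j-\mathcal G^0_j$ is bounded and Lipschitz, since $\gamma_j$ and $\partial_y\gamma_j$ are bounded. A shift of the $t$-contour shows that it decays exponentially in $|s-s'|$.

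Now we apply (A.3) with $\ell=b^{\pm1}$ and argument $s-s'+i(h-\ell)/2$. For small $h>0$ this yields
$$-L(z-z')=\int_0^\infty\Big(\cos(2t(s-s'))\Big[\frac{\sinh Qt\,\cosh ht}{t\omega(t)}-\frac{2\sinh ht}t\Big]-\frac Q{t^2}\Big)dt.$$
We combine this with (2.1), (2.2) and the identity
$$\sinh(l_2t)\cosh((l_1-h)t)+\sinh(l_1t)\cosh((l_2-h)t)=\sinh Qt\cosh ht-2m(t)\omega(t)\sinh ht.$$
The result is
$$(u-\mathcal G_1-\mathcal G_2)(z,z')=\int_{\mathbb R}(m(t)-1)\frac{\sinh ht}t\,e^{2it(s-s')}dt.\tag{4.4}$$
It holds for $z\ne z'$ and $0\le h\le h_0$, where $h_0>0$ is a small constant. Shifting the contour, we see that the right-hand side is $O(he^{-c|s-s'|})$.

On $\Gamma$ we have $h\le C|s-s'|/M$. In particular, $h>h_0$ forces $|s-s'|\ge cM$. In that range $u$, $\mathcal G_1$ and $\mathcal G_2$ are each $O(e^{-c|s-s'|})$. Therefore
$$|u-\mathcal G_1-\mathcal G_2|(z,z')\le\frac CMe^{-c|s-s'|},\qquad z,z'\in\Gamma,\tag{4.5}$$
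with constants independent of $A$.

### 4.2 An energy inequality

**Proposition 4.1.** *For a suitable choice of $A$, and for all distinct points $x_1,\dots,x_N\in\Gamma$ with real parts $s_i$, we have*
$$\sum_{i\ne l}u(x_i,x_l)\ge2\pi\sum_i\big(P(\eta)\rho\big)(s_i)-\pi\int P(\eta)\rho^2-CN\log N.\tag{4.6}$$

*Proof.* Let $\mathsf m$ be the Fourier multiplier $m(t)$ in the variable $s$. The operators $\mathsf m$ and $\mathsf m^{-1}$ differ from the identity by convolution with an integrable function. On $H_0^1(\Sigma_j)$ we use the norm
$$\|\psi\|_j^2=\frac1{2\pi}\int_{\Sigma_j}|\mathsf m^{-1/2}\nabla\psi|^2.$$
Since $\mathcal G_j$ is the kernel of $2\pi\mathsf m(-\Delta)^{-1}$, every positive measure $\nu$ of finite energy satisfies
$$\iint\mathcal G_j\,d\nu\,d\nu\ge2\int\psi\,d\nu-\|\psi\|_j^2.$$

Following Onsager [21], we let $\nu$ be the sum of the uniform unit measures on the circles of radius $N^{-3}$ around the $x_i$. By superharmonicity, this smearing does not increase $\mathcal G^0_j(x_i,x_l)$. It changes $\mathcal G_j-\mathcal G^0_j$ by $O(N^{-3})$, and each self-energy is $O(\log N)$. Hence, for $\psi$ with Lipschitz constant $O(N)$,
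$$\sum_{i\ne l}\mathcal G_j(x_i,x_l)\ge2\sum_i\psi(x_i)-\|\psi\|_j^2-CN\log N.\tag{4.7}$$

Our main test functions are
$$\psi_j(s+iy/2)=\pi m(0)\rho(s)\gamma_j(0;y,\eta(s)),\qquad j=1,2.$$
They are continuous, because $\gamma_j(0;\cdot,\eta(s))$ vanishes identically at a jump of $\rho$. They satisfy $|\partial_s\psi_j|\le C$ and $|\partial_y\psi_j|\le CM$. Since $\eta$ is monotone on each half line, $\partial_y\psi_j$ has size $M$ as a function of $s$, uniformly in $y$. We now use (3.9), (4.3) and the relation $\int|\partial_y\gamma_j(0;y,\eta)|^2dy=\gamma_j(0;\eta,\eta)$. This gives
$$\|\psi_1\|_1^2+\|\psi_2\|_2^2=\pi\int P(\eta)\rho^2+O(N\log N),\qquad(\psi_1+\psi_2)(x_i)=\pi\big(P(\eta)\rho\big)(s_i)+O(A).\tag{4.8}$$

It remains to absorb the error (4.5). For $q\in\mathbb Z$ let $N_q$ be the number of $s_i$ in $[q,q+1)$, and put $R=\sum_qN_q^2$. The sum of (4.5) over all pairs is at most $BR/M$, where $B$ does not depend on $A$. Choose a Lipschitz function $\chi\ge0$ that is supported in $[-1,2]$ and equals 1 on $[0,1]$, and set
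$$\psi_0=\frac BM\,\min\Big(1,\frac MA\operatorname{dist}(y,\partial J_1)\Big)\sum_qN_q\,\chi(s-q).$$
Then we have
$$\sum_i\psi_0(x_i)\ge\frac{BR}M,\qquad\|\psi_0\|_1^2\le\frac{C_1B^2R}{AM},\qquad|\langle\psi_0,\psi_1\rangle_1|\le C\|\nabla\psi_1\|_{L^\infty}\|\nabla\psi_0\|_{L^1}\le CBN,$$
with $C_1$ independent of $A$.

We choose $A\ge C_1B$, and we apply (4.7) with $\psi_1+\psi_0$ for $j=1$ and with $\psi_2$ for $j=2$. The terms involving $\psi_0$ contribute at least $BR/M-CN$, which compensates for (4.5). Now (4.6) follows from (4.8). $\square$

### 4.3 Conclusion of the upper bound

By (2.7), (2.9) and the triangle inequality,
$$Z_N^{1/2}\le\int\mathcal K(x,x)^{1/2}\,d|\mu_\Gamma|.$$
The poles of $K$ at $-i\delta_1$ and $i\delta_3$ have order at most two, so $\kappa(z-\bar z)\le C\log M$ on $\Gamma$. Next, (3.4) yields
$$p\eta_\Gamma-v-P(\eta)\rho\le-M-[\lambda-M]_++C|s|/M.$$
Combining this with (2.8), (4.1) and (4.6), we obtain
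$$Z_N^{1/2}\le e^{\mathcal S/2+CN\log N}\Big(\int_{\mathbb R}e^{-\pi[\lambda(s)-M]_++C|s|/M}ds\Big)^N.$$
The last integral is $O(M)$ by (1.6). Thus we have shown
$$Z_N\le\exp(\mathcal S+CN\log N).\tag{4.9}$$

## 5 The lower bound

### 5.1 A positive integral

We use (2.5) with $\sigma$ equal to the convolution of $\rho$ and $\pi^{-1/2}e^{-s^2}$. With $r$ given by (3.5), we define
$$T_+(z)=\pi\int\Big(\tanh\frac{\pi(z-s+i\delta_1/2)}Q+\operatorname{sign}s\Big)[r(s)]_+\,ds,$$
$$T_-(z)=\pi\int\Big(\tanh\frac{\pi(z-s-i\delta_3/2)}Q+\operatorname{sign}s\Big)[-r(s)]_+\,ds.$$
The function $T_\pm$ is holomorphic on $\Sigma_\pm$ and satisfies $\pm\operatorname{Im}T_\pm\ge0$ there. Hence Proposition 2.1 applies to each of $e^{iT_+}$ and $e^{-iT_-}$. We denote their product by $a$. On the real line we have
$$\log|a|=-\pi\big(\vartheta_1*[r]_++\vartheta_3*[-r]_+\big),\qquad(\arg a)'=2\pi\big(\theta_1*[r]_+-\theta_3*[-r]_+\big),\tag{5.1}$$
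where
$$\vartheta_j(s)=\operatorname{Im}\tanh\frac{\pi(s+i\delta_j/2)}Q,\qquad\theta_j(s)=\frac\pi{2Q}\operatorname{Re}\operatorname{sech}^2\frac{\pi(s+i\delta_j/2)}Q.$$
These kernels are even and decay exponentially. Their integrals are $\delta_j$ and 1, respectively.

We now let
$$Y=-\arg(\varphi ae^V)$$
be a continuous branch of minus the total phase on $\mathbb R$.

**Proposition 5.1.** *The function $Y$ extends to a bounded holomorphic function on $\Sigma$. For every $N$ it has finite norm (2.10), and*
$$\|Y\|^2=2\pi Q\int\eta^2\rho^2+O(N\log N).\tag{5.2}$$

*Proof.* Write $[\pm r]_+=[\pm p]_++f_\pm$. Since $r$ is zero or has the sign of $p$, the functions $f_\pm$ have size $M$, and $f_+-f_-=(D+Q\eta)\rho$. By (5.1),
$$Y'=y_1-2\pi\theta_1*f_++2\pi\theta_3*f_--(\operatorname{Im}\kappa)'*\sigma,\tag{5.3}$$
$$y_1=-(\arg\varphi)'-2\pi\big(\theta_1*[p]_+-\theta_3*[-p]_+\big).$$

Let $\delta=\max(\delta_1,\delta_3)$, so that $\delta<Q/2$, and choose $d'$ with $\delta/2<d'<\min(d,(Q-\delta)/2)$. The functions $\theta_j$ extend holomorphically to $|\operatorname{Im}z|\le d'$, with exponential decay. The same is true for $y_1$. Indeed, convolution with $\theta_j$ preserves linear functions, and $(\arg\varphi)'$ is asymptotic to $-2\pi p$ by (1.5). Hence $\hat\theta_j$ and $\hat y_1$ are $O(e^{-2d'|t|})$. Note that $y_1$ does not depend on $N$.

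By (2.3), $(\operatorname{Im}\kappa)'$ decays exponentially on $\mathbb R$. By (2.1) and (2.2), its Fourier transform is $\pi t(\beta(t)-\beta(-t))$, which equals $-2\pi D$ at $t=0$. Since $\sigma$ is entire with Gaussian decay in horizontal strips, all terms in (5.3) decay exponentially for $|\operatorname{Im}z|\le d'$. This proves the first assertion.

The weight $(4t^2\beta(t))^{-1/2}$ is smooth and equals $(2Q)^{-1/2}$ at $t=0$. By (2.4) it is $O(e^{\delta|t|})$, and we have $\delta<2d'$. Evaluating the Fourier multipliers in (5.3) at $t=0$ gives the function
$$y_0=-2\pi(f_+-f_-)+2\pi D\rho=-2\pi Q\eta\rho.$$
In view of (3.8), we therefore have
$$\frac{\widehat{Y'}(t)}{(4t^2\beta(t))^{1/2}}=\frac{\hat y_0(t)}{(2Q)^{1/2}}+O(e^{-c|t|})+O\Big(\frac{M^2\min(1,|t|)}{1+M|t|}\Big).$$
Squaring and integrating, we get $\|Y\|^2=(2\pi Q)^{-1}\int y_0^2+O(M^2\log M)$, which is (5.2). $\square$

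For an admissible contour $\Gamma$, consider the entire function
$$\Phi(\zeta)=\int\prod_ja(x_j)e^{V(x_j)+\zeta Y(x_j)}\,d\mu_\Gamma.$$
Put $Y_0=\int Y\sigma$. From (2.9), (2.11) and two applications of Proposition 2.1, we get
$$|\Phi(\zeta)|\le Z_N^{1/2}\exp\big(E/2+Y_0\operatorname{Re}\zeta+|\zeta|^2\|Y\|^2/2\big).\tag{5.4}$$

We claim that $\Gamma$ can be moved back to the real line in this integral. Fix $N$. Since $r-p$ is bounded, we have
$$\log|a(s+iy/2)|=-\pi(\delta_1+y)[p]_+-\pi(\delta_3-y)[-p]_++O(1),\qquad y\in J_1.$$
Together with (4.1), this gives $|\varphi a|=O(e^{-\pi\lambda(s)})$ on $\Sigma$. Also, $e^V=O(e^{-\pi QN|s|})$ by (2.3), which outweighs the growth of $w$. This proves the claim.

By the definition of $Y$, the integrand is nonnegative on $\mathbb R^N$ when $\operatorname{Im}\zeta=1$:
$$\Phi(\xi+i)=\frac1{N!}\int_{\mathbb R^N}w(x)\prod_j|\varphi ae^V|(x_j)\,e^{\xi Y(x_j)}\,dx,\qquad\xi\in\mathbb R.\tag{5.5}$$

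To bound this from below, we divide $\mathbb R$ into consecutive intervals $I_1,\dots,I_N$ of $\sigma$-mass one. The integrand is symmetric, so (5.5) is at least its integral over $I_1\times\dots\times I_N$, without the factor $1/N!$. We apply Jensen's inequality with respect to the probability measure $\prod_j\sigma(x_j)dx_j$ on this set. Since $\int\sigma\operatorname{Re}V=E$, the result is
$$\log\Phi(\xi+i)\ge\Lambda+\xi Y_0,\tag{5.6}$$
where $\Lambda$ is the finite number
$$\Lambda=\frac12\iint L(s-s')\sigma\sigma-\frac12\sum_j\iint_{I_j\times I_j}L(s-s')\sigma\sigma+E+\int\sigma\log|\varphi a|-\int\sigma\log\sigma.$$
We have $L(s)\le\pi Q|s|$ on $\mathbb R$. The bounded intervals $I_j$ have total length $O(M)$, and the two unbounded ones have first moments $O(M)$. Moreover, $\sigma\le CM$. Hence
$$\Lambda\ge\frac12\iint L(s-s')\sigma\sigma+E+\int\sigma\log|\varphi a|-CN\log N.\tag{5.7}$$

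### 5.2 A contour shift in the auxiliary variable

Comparing (5.4) and (5.6) at $\zeta=i$ already shows that $Z_N>0$ for every $N$. The resulting bound is not sharp, however. To improve it, we use (5.6) along the whole line. Put
$$\Theta(\zeta)=\Phi(\zeta)\exp\Big(-(\zeta-i)Y_0-\frac{\|Y\|^2+1}2(\zeta-i)^2\Big).$$
By (5.6), the integral of $\Theta$ over $\mathbb R+i$ is at least $e^\Lambda(2\pi)^{1/2}(\|Y\|^2+1)^{-1/2}$. On the other hand, (5.4) gives
$$|\Theta(\xi+i\tau)|\le Z_N^{1/2}\exp\Big(\frac E2-\frac{\xi^2}2+\frac{\tau^2}2\|Y\|^2+\frac{(1-\tau)^2}2(\|Y\|^2+1)\Big).$$
We may therefore shift the contour to $\mathbb R+i/2$. There the integral is at most $(2\pi Z_N)^{1/2}\exp(E/2+\|Y\|^2/4+1/8)$. Hence
$$\log Z_N\ge2\Lambda-E-\tfrac12\|Y\|^2-\log(\|Y\|^2+1)-\tfrac14.\tag{5.8}$$
The shift has halved the coefficient of $\|Y\|^2$.

### 5.3 Conclusion of the lower bound

We substitute (5.7) in (5.8), and note that $E=\iint\operatorname{Re}\kappa(s-s')\sigma\sigma$. This gives
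$$\log Z_N\ge-\iint u(s,s')\sigma\sigma+2\int\sigma\log|\varphi a|-\tfrac12\|Y\|^2-CN\log N.\tag{5.9}$$

On the real line we have $u=\mathcal G_1+\mathcal G_2$, by (4.4). Thus (4.2), (4.3) and (3.9) yield
$$\iint u(s,s')\sigma\sigma=\pi e_3\int\rho^2+O(N\log N).$$

Next, if $\vartheta$ is a fixed kernel with exponential decay and integral one, then
$$\int(M+|s|)\,|\vartheta*\rho-\rho|\,ds=O(N),$$
because $\rho$ has size $M$. Since $v$ and $r$ are $O(M+|s|)$, it follows from (4.1), (5.1) and (3.6) that
$$2\int\sigma\log|\varphi a|=2\pi\int(\eta r-v)\rho+O(N).$$

Finally, we insert (5.2) and (3.5). Up to $O(N\log N)$, the right-hand side of (5.9) then equals
$$\int\Big(2\pi(p\eta-v)\rho-\pi(e_3-2D\eta-Q\eta^2)\rho^2\Big)ds=\int\Big(2\pi(n+p\eta)\rho-\pi P(\eta)\rho^2\Big)ds-2\pi MN.$$
By (3.4), this is $\mathcal S$. Hence $\log Z_N\ge\mathcal S-CN\log N$. Together with (4.9) and (3.7), this completes the proof of Theorem 1.2. $\square$

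## 6 Special cases

### 6.1 The ABJM model

For $\varphi(z)=\exp(-i\pi kz^2)$ we have $k_\pm=k$ and $v_\pm=0$, so (1.6) holds. From (1.7) and (3.2) we get
$$\mathcal A=\frac1{2k\Pi}\Big(\frac{Q(\delta_1+\delta_2)-D}{\delta_1\delta_2}+\frac{Q(\delta_3+\delta_4)+D}{\delta_3\delta_4}\Big)=\frac{Qe_3+D^2}{2k\Pi\,\delta_1\delta_2\delta_3\delta_4}=\frac1{2k\,\delta_1\delta_2\delta_3\delta_4}.$$
Substituting $\delta_j=Q\Delta_j/2$ in (1.8), we obtain (1.4). This proves Theorem 1.1.

For $\Delta_j=1/2$ the result can be written
$$-\log Z_N=\frac{Q^2}4\Big(\frac{2\pi^6}{27\operatorname{Vol}(X)}\Big)^{1/2}N^{3/2}+O(N\log N),\tag{6.1}$$
with $X=S^7/\mathbb Z_k$ and $\operatorname{Vol}(X)=\pi^4/(3k)$. This is the holographic prediction [5, 10].

### 6.2 Flavored models

By (A.2), a factor $g_\gamma(z)$ in $\varphi$ adds $\pm1/2$ to $k_\pm$ and $Q/2-\gamma$ to $v_\pm$. A factor $g_\gamma(-z)$ adds $\mp1/2$ to $k_\pm$ and $Q/2-\gamma$ to $v_\pm$. For $0<\gamma\le Q/2$, both factors are holomorphic and zero-free on $|\operatorname{Im}z|<\gamma$.

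In the flavored conifold theories of [22], a pair of quarks couples to one of the four bifundamental fields. If the two quarks are given equal R-charges, the pair contributes a factor $g_{(Q-\delta_j)/2}(-z)$ for $j=1,2$, and a factor $g_{(Q-\delta_j)/2}(z)$ for $j=3,4$. Since $Q-\delta_j>\max(\delta_1,\delta_3)$, Theorem 1.2 applies to all of these models, provided (1.6) holds.

In particular, the theory dual to $Q^{1,1,1}/\mathbb Z_n$ corresponds to $\delta_j=Q/4$ and $\varphi(z)=g_{3Q/8}(-z)^{2n}$. Then $k_\pm=\mp n$, $v_\pm=nQ/4$ and $\mathcal A=48/(nQ^4)$. Therefore
$$-\log Z_N=\frac{\pi Q^2\sqrt n}{3\sqrt3}\,N^{3/2}+O(N\log N).$$
This is (6.1) with $\operatorname{Vol}(X)=\pi^4/(8n)$, and for $b=1$ it confirms the saddle point value of [6, 8].

Finally, the $\mathcal N=3$ theory with $n$ fundamental hypermultiplets at each node corresponds to $\delta_j=Q/4$ and
$$\varphi(z)=e^{-i\pi kz^2}\big(g_{Q/4}(z)g_{Q/4}(-z)\big)^n.$$
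Here $k_\pm=k$ and $v_\pm=nQ/2$, and we obtain
$$-\log Z_N=\frac{\pi Q^2(k+2n)}{6\sqrt{2(k+n)}}\,N^{3/2}+O(N\log N).$$

## A The hyperbolic gamma function

We use Ruijsenaars' hyperbolic gamma function with periods $b$ and $1/b$. The facts below are proved in [23] and are collected in this normalization in [24, Appendix A].

For $|\operatorname{Im}z|<Q/2$ the function is given by
$$\log G(z)=i\int_0^\infty\Big(\frac{\sin2tz}{2\sinh(bt)\sinh(t/b)}-\frac zt\Big)\frac{dt}t.\tag{A.1}$$
It extends meromorphically to $\mathbb C$, and it satisfies $G(-z)=1/G(z)$ and $\overline{G(z)}=G(-\bar z)$. Its poles lie at $-iQ/2-i(jb+l/b)$ with integers $j,l\ge0$, the one at $-iQ/2$ being simple. Its zeros lie at the negatives of these points. Uniformly for bounded $\operatorname{Im}z$, we have
$$G(z)=\exp\Big(\mp\frac{i\pi z^2}2\mp\frac{i\pi}{24}(b^2+b^{-2})\Big)\big(1+O(e^{-c|\operatorname{Re}z|})\big),\qquad\operatorname{Re}z\to\pm\infty.\tag{A.2}$$

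Finally, $G(z+ib/2)=2\cosh(\pi bz)\,G(z-ib/2)$. Combining this with (A.1) for $b=1/\ell$, we obtain
$$-\log\Big(2\cosh\frac{\pi z}\ell\Big)=\int_0^\infty\Big(\frac{\cos2tz}{t\sinh\ell t}-\frac1{\ell t^2}\Big)dt,\qquad\ell>0,\quad|\operatorname{Im}z|<\ell/2.\tag{A.3}$$
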